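\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nord}[1]{\mathopen{:}#1\mathclose{:}}

\title{Twisted quadratic operators and Bernoulli polynomials:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doyon, Lepowsky and Milas used the theory of vertex operator algebras to
represent Bloch's Lie algebra of differential operators on the circle on
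twisted bosonic Fock spaces, with correction terms given by Bernoulli
polynomials. We prove their theorem, for every isometry of finite order,
directly from the Heisenberg relations. A computation on the vacuum vector
expresses the central term as a sum of shifted Kac--Peterson cocycles.
Each of these becomes independent of the shift when a Bernoulli coboundary
is added, and then equals its mean over all shifts. This mean is a beta
integral, and its value is Bloch's monomial. The untwisted case is proved
at the same time.
\end{abstract}

\noindent{\em Keywords:} Heisenberg algebras; differential operators on
the circle; Bernoulli polynomials\\
Mathematics Subject Classification 2020: Primary 17B66; Secondary 11B68,
17B69

\tableofcontents

\section{Introduction}

\subsection{Zeta values and twisted Fock spaces}

In the oscillator representation of the Virasoro algebra, adding
$\frac12\zeta(-1)$ to $L_0$ changes the central term from $(m^3-m)/12$ to
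$m^3/12$. Bloch \cite{Bl} extended this observation to a central extension
$\hD^+$ of a Lie algebra of differential operators of arbitrarily high
order. It has generators $L_n^{(r)}$, with $n\in\Z$ and
$r\in\N=\{0,1,\dots\}$, which act on Fock space by quadratic operators.
After $L_0^{(r)}$ is shifted by $\frac{(-1)^r}{2}\zeta(-1-2r)$, every
central term is a monomial. Lepowsky \cite{L1,L2} and Milas \cite{M}
explained this by means of vertex operator algebras.

Doyon, Lepowsky and Milas \cite{DLM1,DLM2} generalized the construction to
the Fock space $S[\nu]$ twisted by an isometry $\nu$ of period $p$. The
zeta values are then replaced by values of Bernoulli polynomials at the
points $k/p$. Their main theorem on $\hD^+$ is \cite[Theorem 7.3]{DLM2},
stated below as Theorem \ref{main}. For the Virasoro subalgebra it goes
back to \cite{FLM,DL}.

The proof in \cite{DLM2} starts from the fact that $S[\nu]$ is a twisted
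module for the Heisenberg vertex operator algebra, quoted under the
assumption that $\nu$ preserves a rational lattice. It uses modified weak
associativity to write the generating series of the operators as an
iterate, proves a commutator formula for iterates, and then reduces the
theorem to Bloch's untwisted representation. Doyon \cite{Do} later
simplified the construction of the twisted module and removed the lattice
assumption, still within the theory of vertex operator algebras.

\subsection{The present proof}

We prove the theorem without vertex operator algebras and without assuming
the untwisted case. There are two steps. Let $\Psi_v$ be the Kac--Peterson
cocycle with its summation variable shifted by $v$.
\begin{itemize}
\item The normal-ordered quadratic operators on $S[\nu]$ form a projective
representation. Each eigenvalue of $\nu$, with exponent $k/p$, contributes
$-\frac12\Psi_{k/p}$ to its cocycle (Proposition \ref{fock}).
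\item The sum of $\Psi_v$ and a coboundary built from Bernoulli
polynomials is a periodic polynomial in $v$, hence constant
(Proposition \ref{mean}).
\end{itemize}
Evaluating this constant at $v=0$ gives the defining cocycle of $\hD^+$,
and so proves part (a) of the theorem. Integrating it over $0\le v\le1$
gives the central term
\[
 \frac12\int_0^m\bigl(x(m-x)\bigr)^{r+s+1}\,dx ,
\]
which is a monomial in $m$, and so proves part (b).

Both steps use known ideas. Commuting quadratic operators with single
modes is the standard method for the Virasoro algebra; see \cite{KRa}.
Quadratic operators twisted by Dirichlet characters are treated in
\cite{Bl,M}, and a direct computation in the Virasoro case is given in
\cite{Hu}. The closest source for the second step is Kac and Radul
\cite[\S1.3, Remark (d), and \S2.2, Remark (c)]{KR}. They attach a cocycle
to each linear functional on polynomials, and show that two shifted
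cocycles differ by the coboundary of a Bernoulli functional. Proposition
\ref{mean} is the instance of their principle that compares evaluation at
$v$ with integration over $[0,1]$. Their approach to representations goes
through Lie algebras of infinite matrices (for subalgebras such as
$\hD^+$, see \cite{GL}), which we shall not need. Our contribution is to
combine the two steps and to take the mean cocycle as the point of
comparison. One identity then accounts for the twisted corrections, the
zeta values and the monomial, with no distinction of cases among the
eigenvalues of $\nu$.

Everything needed is proved below, apart from the classical values of the
beta integral and of $\zeta$ at the negative odd integers. The general
identities for twisted vertex operators in \cite{DLM2} are of independent
interest; we neither use nor reprove them.

\section{The Lie algebra $\hD^+$ and its cocycles}

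\subsection{Definitions}

Put $D=t\frac{d}{dt}$. The operators $t^nF(D)$, with $n\in\Z$ and
$F\in\C[x]$, span a Lie algebra $\D$; we call $n$ the degree. Throughout
the paper we write
\begin{equation}\label{XY}
 X=t^mF(D),\qquad Y=t^nG(D),\qquad [X,Y]=t^{m+n}H(D),
\end{equation}
so that
\begin{equation}\label{H}
 H(x)=F(x+n)G(x)-G(x+m)F(x).
\end{equation}
For $v\in\C$, define skew-symmetric bilinear forms $\Psi_v$ and $\bar\Psi$
on $\D$ as follows. They vanish on $(X,Y)$ if $m+n\ne0$. If $m=-n\ge0$,
set $\psi(x)=F(x-m)G(x)$ and
\begin{equation}\label{Psi}
 \Psi_v(X,Y)=\sum_{i=0}^{m-1}\psi(v+i),\qquad
 \bar\Psi(X,Y)=\int_0^m\psi(x)\,dx .
\end{equation}
The form $\Psi_0$ is the Kac--Peterson cocycle \cite{KP}, written as in
\cite{KR}, where it is called $\Psi$.

Let $\D^+$ be the span of the operators
\[
 L_n^{(r)}=(-1)^{r+1}D^r(t^nD)D^r=-t^n\bigl(-D(D+n)\bigr)^rD
 \qquad(n\in\Z,\ r\in\N).
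\]
The polynomials in $x(x+m)$ are exactly those invariant under
$x\mapsto-x-m$. Hence $X$ and $Y$ lie in $\D^+$ precisely when
\begin{equation}\label{fg}
\begin{aligned}
 F(x)&=-xf(x), &\qquad f(-x-m)&=f(x),\\
 G(x)&=-xg(x), &\qquad g(-x-n)&=g(x)
\end{aligned}
\end{equation}
for some polynomials $f$ and $g$. In that case $H(x)=-xh(x)$, where
\[
 h(x)=(x+m)g(x+m)f(x)-(x+n)f(x+n)g(x).
\]
The substitution $x\mapsto-x-m-n$ interchanges the two summands, signs
included. Thus $\D^+$ is a Lie subalgebra. We denote its structure
constants as in \cite{DLM2}:
\[
 [L_m^{(r)},L_n^{(s)}]=\sum_i a_i^{(r,s)}(m,n)\,L_{m+n}^{(i)} .
\]
Bloch's algebra is $\hD^+=\D^+\oplus\C c$, where $c$ is central and the
bracket of $X$ and $Y$ is $[X,Y]-\frac12\Psi_0(X,Y)\,c$.

\subsection{Bernoulli polynomials and the mean cocycle}

The Bernoulli polynomials are defined by
\begin{equation}\label{bern}
 \frac{ue^{xu}}{e^u-1}=\sum_{l\ge0}B_l(x)\frac{u^l}{l!}.
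\end{equation}
Let $P\mapsto P^\sharp$ be the linear map on $\C[x]$ that sends $x^l$ to
$B_{l+1}(x)/(l+1)$. The left side of \eqref{bern} increases by $ue^{xu}$
under $x\mapsto x+1$, and its integral over $0\le x\le1$ is $1$. Therefore
\begin{equation}\label{sharp}
 P^\sharp(x+1)-P^\sharp(x)=P(x),\qquad \int_0^1P^\sharp(x)\,dx=0 .
\end{equation}
Define linear functionals on $\D$ by
$\tau_v(t^mF(D))=\delta_{m,0}F^\sharp(v)$.

\begin{proposition}\label{mean}
For $X,Y\in\D$ and $v\in\C$,
\[
 \Psi_v(X,Y)+\tau_v([X,Y])=\bar\Psi(X,Y).
\]
\end{proposition}

\begin{proof}
Take $X,Y$ as in \eqref{XY}. All three terms vanish unless $m+n=0$, and by
skew-symmetry we may assume $m=-n\ge0$. Then \eqref{H} reads
$H(x)=\psi(x)-\psi(x+m)$. The left side is the polynomial
\[
 E(v)=\sum_{i=0}^{m-1}\psi(v+i)+H^\sharp(v),
\]
and by \eqref{sharp}, $E(v+1)-E(v)=\psi(v+m)-\psi(v)+H(v)=0$. So $E$ is
constant. By \eqref{sharp} again, its value is
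$\int_0^1E(v)\,dv=\int_0^m\psi(x)\,dx$.
\end{proof}

We record the values of $\tau_v$ and $\bar\Psi$ on the generators. Since
$L_0^{(r)}=(-1)^{r+1}D^{2r+1}$,
\begin{equation}\label{tauL}
 \tfrac12\tau_v(L_n^{(r)})
 =-\delta_{n,0}\,\frac{(-1)^r}{4(r+1)}\,B_{2r+2}(v).
\end{equation}
As $\zeta(-1-2r)=-B_{2r+2}(0)/(2r+2)$, Bloch's modified generators of
$\hD^+$ are
\begin{equation}\label{Lbar}
 \bar L_n^{(r)}=L_n^{(r)}+\delta_{n,0}\frac{(-1)^r}{2}\zeta(-1-2r)\,c
 =L_n^{(r)}+\tfrac12\tau_0(L_n^{(r)})\,c .
\end{equation}
For $X=L_m^{(r)}$ and $Y=L_{-m}^{(s)}$ with $m\ge0$, we have
$\psi(x)=-(x(m-x))^{r+s+1}$. The beta integral gives
\begin{equation}\label{beta}
 -\tfrac12\bar\Psi(L_m^{(r)},L_{-m}^{(s)})
 =\frac{(r+s+1)!^2}{2\,(2(r+s)+3)!}\,m^{2(r+s)+3}.
\end{equation}
The right side is odd in $m$ and symmetric in $r$ and $s$, so
\eqref{beta} also holds for $m<0$.

\section{Main results}

\subsection{The twisted Fock space}

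Let $\h$ be a complex vector space of dimension $d$ with a nondegenerate
symmetric bilinear form $\la\cdot,\cdot\ra$ and an orthonormal basis
$\alpha_1,\dots,\alpha_d$. Let $\nu$ be an isometry of $\h$ with
$\nu^p=1$, and fix a primitive $p$-th root of unity $\omega_p$. For
$k\in\Z$, let $\h_{(k)}$ be the $\omega_p^k$-eigenspace of $\nu$ and put
$d_k=\dim\h_{(k)}$. Thus $d_0+\dots+d_{p-1}=d$.

In this section the indices $j$ and $l$ of modes range over $\frac1p\Z$.
The projections $\pi_j$ of $\h$ onto the eigenspaces $\h_{(pj)}$ satisfy
\begin{equation}\label{pi}
 \pi_{j+1}=\pi_j,\qquad
 \la\pi_j\alpha,\beta\ra=\la\alpha,\pi_{-j}\beta\ra,\qquad
 \sum_{q=1}^d\la\pi_j\alpha_q,\alpha_q\ra=d_{pj}.
\end{equation}

The twisted Fock space $S[\nu]$ is the symmetric algebra on
$\bigoplus_{j<0}\h_{(pj)}\otimes t^j$. For $\alpha\in\h$, the mode
$\alpha(j)$ is multiplication by $\pi_j\alpha\otimes t^j$ if $j<0$, and is
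zero if $j=0$. If $j>0$, it is the derivation that sends a generator
$\beta\otimes t^l$ to $j\delta_{j+l,0}\la\alpha,\beta\ra$. Then
\begin{equation}\label{heis}
 [\alpha(j),\beta(l)]=j\,\delta_{j+l,0}\,\la\pi_j\alpha,\beta\ra .
\end{equation}
We grade $S[\nu]$ by weight, so that the vacuum vector $1$ has weight $0$
and $\alpha(j)$ lowers weight by $j$. Since the form is nondegenerate, the
positive modes span all the partial derivatives of this polynomial
algebra. The normal-ordered product $\nord{\alpha(j)\beta(l)}$ is
$\alpha(j)\beta(l)$ if $j\le0$ and $\beta(l)\alpha(j)$ if $j>0$.

For $X=-t^mf(D)D\in\D^+$, set
\begin{equation}\label{Q}
 Q(X)=\frac12\sum_{q=1}^d\sum_j f(j)\,\nord{\alpha_q(m+j)\alpha_q(-j)},
\end{equation}
and extend $Q$ linearly to $\D^+$. The sum is finite on each vector. The
operator $Q(X)$ lowers weight by $m$, and it kills $1$ if $m\ge0$. Put
\begin{equation}\label{rho}
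 \bar\rho(X)=Q(X)+\frac12\sum_{k=0}^{p-1}d_k\,\tau_{k/p}(X),\qquad
 \rho(X)=\bar\rho(X)-\frac d2\,\tau_0(X).
\end{equation}
The operators of the theorem are $L^{\nu;r}(n)=\rho(L_n^{(r)})$ and
$\bar L^{\nu;r}(n)=\bar\rho(L_n^{(r)})$. By \eqref{tauL},
\begin{align*}
 \bar L^{\nu;r}(n)
 &=\frac12\sum_{q=1}^d\sum_j j^r(n-j)^r\,\nord{\alpha_q(j)\alpha_q(n-j)}\\
 &\qquad-\delta_{n,0}\frac{(-1)^r}{4(r+1)}
   \sum_{k=0}^{p-1}d_k\,B_{2r+2}(k/p),
\end{align*}
and $L^{\nu;r}(n)$ is the same expression with
$B_{2r+2}(k/p)-B_{2r+2}(0)$ in place of $B_{2r+2}(k/p)$.

\begin{remark}
These are the operators that \cite{DLM2} defines through generating
series. There, with $\alpha\la x\ra=\sum_j\alpha(j)x^{-j}$ and
$u=y_2-y_1$, the operator $\bar L^{\nu;r}(n)$ is the coefficient of
$x^{-n}y_1^ry_2^r/r!^2$ in
\[
 \frac12\sum_{q=1}^d\nord{\alpha_q\la e^{y_1}x\ra\,\alpha_q\la e^{y_2}x\ra}
 -\frac12\frac{\partial}{\partial y_1}
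  \sum_{k=0}^{p-1}d_k\frac{e^{ku/p}}{1-e^u}-\frac{d}{2u^2}.
\]
For $L^{\nu;r}(n)$ one replaces $e^{ku/p}$ by $e^{ku/p}-1$ and omits the
last term. The first sum contributes $Q(L_n^{(r)})$. By \eqref{bern},
\[
 -\frac12\frac{\partial}{\partial y_1}\frac{e^{vu}}{1-e^u}
 =\frac1{2u^2}-\frac12\sum_{i\ge0}\frac{B_{i+2}(v)}{i+2}\frac{u^i}{i!},
\]
and the coefficient of $y_1^ry_2^r/r!^2$ in $u^i/i!$ is
$(-1)^r\delta_{i,2r}$. So the scalar terms agree with \eqref{tauL} and
\eqref{rho}.
\end{remark}

\subsection{Construction of the representation}

\begin{proposition}\label{fock}
For $X,Y\in\D^+$,
\[
 [Q(X),Q(Y)]=Q([X,Y])-\frac12\sum_{k=0}^{p-1}d_k\,\Psi_{k/p}(X,Y).
\]
\end{proposition}

\begin{proof}
Take $X,Y$ as in \eqref{XY} and \eqref{fg}. We first show that
\begin{equation}\label{mode}
 [Q(X),\beta(l)]=F(l)\,\beta(l+m)\qquad(\beta\in\h).
\end{equation}
Normal ordering changes each term of \eqref{Q} by a scalar, which does not
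affect this commutator. By \eqref{heis}, the second factor in \eqref{Q}
contributes only for $j=l$, and the first only for $j=-l-m$. Since
$f(-l-m)=f(l)$, the two contributions are equal. By \eqref{pi}, their sum
is
\[
 -lf(l)\sum_{q=1}^d\la\alpha_q,\pi_l\beta\ra\,\alpha_q(l+m)
 =F(l)\,(\pi_l\beta)(l+m)=F(l)\,\beta(l+m).
\]

Now let $T=[Q(X),Q(Y)]-Q([X,Y])$. By \eqref{mode} and \eqref{H},
\[
 [T,\beta(l)]=\bigl(F(l+n)G(l)-G(l+m)F(l)-H(l)\bigr)\,\beta(l+m+n)=0 .
\]
Thus all partial derivatives of the polynomial $T1$ vanish, and $T1$ is a
constant. As $T$ also commutes with multiplication by the generators, $T$
is a scalar. It lowers weight by $m+n$, so it is zero unless $m+n=0$.

By skew-symmetry it remains to treat $m=-n\ge0$. Then $Q(X)$ and
$Q([X,Y])$ kill $1$, so $T1=Q(X)Q(Y)1$, where
\[
 Q(Y)1=\frac12\sum_{q=1}^d\sum_{0<j<m}g(j)\,\alpha_q(j-m)\alpha_q(-j)1 .
\]
For $0<j<m$, formulas \eqref{mode} and \eqref{heis} give
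\begin{align*}
 Q(X)\,\alpha_q(j-m)\alpha_q(-j)1
 &=F(j-m)\,\alpha_q(j)\alpha_q(-j)1\\
 &\qquad+F(-j)\,\alpha_q(j-m)\alpha_q(m-j)1\\
 &=jF(j-m)\,\la\pi_j\alpha_q,\alpha_q\ra\,1,
\end{align*}
since $\alpha_q(m-j)1=0$. Sum over $q$ using \eqref{pi}, and note that
$jg(j)F(j-m)=-\psi(j)$ and $\psi(0)=0$. We obtain
\[
 T=-\frac12\sum_{0\le j<m}d_{pj}\,\psi(j)
  =-\frac12\sum_{k=0}^{p-1}d_k\sum_{i=0}^{m-1}\psi\Bigl(\frac kp+i\Bigr),
\]
which is the assertion, by \eqref{Psi}.
\end{proof}

\begin{theorem}[Doyon--Lepowsky--Milas]\label{main}
Let $\nu$ be any isometry of $\h$ with $\nu^p=1$.
\begin{itemize}
\item[(a)] There is a representation of $\hD^+$ on $S[\nu]$ in which
$L_n^{(r)}$ acts as $L^{\nu;r}(n)$ and $c$ acts as $d$.
\item[(b)] In this representation $\bar L_n^{(r)}$ acts as
$\bar L^{\nu;r}(n)$, and the central term for these generators is a
monomial:
\begin{align*}
 [\bar L^{\nu;r}(m),\bar L^{\nu;s}(n)]
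 &=\sum_i a_i^{(r,s)}(m,n)\,\bar L^{\nu;i}(m+n)\\
 &\qquad+\frac{(r+s+1)!^2}{2\,(2(r+s)+3)!}\,
   m^{2(r+s)+3}\,\delta_{m+n,0}\,d .
\end{align*}
\end{itemize}
\end{theorem}

\begin{proof}
The operators $\rho(X)$ and $\bar\rho(X)$ differ from $Q(X)$ by scalars, so
all three have the same commutators. In Proposition \ref{fock}, substitute
$\Psi_{k/p}(X,Y)=\bar\Psi(X,Y)-\tau_{k/p}([X,Y])$ from Proposition
\ref{mean}. This gives
\begin{equation}\label{key}
 [\bar\rho(X),\bar\rho(Y)]=\bar\rho([X,Y])-\frac d2\,\bar\Psi(X,Y).
\end{equation}
Now substitute $\bar\Psi(X,Y)=\Psi_0(X,Y)+\tau_0([X,Y])$, which is
Proposition \ref{mean} at $v=0$. This gives
\[
 [\rho(X),\rho(Y)]=\rho([X,Y])-\frac d2\,\Psi_0(X,Y),
\]
and proves (a). By \eqref{Lbar} and \eqref{rho}, the element
$\bar L_n^{(r)}$ then acts as $\bar\rho(L_n^{(r)})$. The formula in (b)
follows from \eqref{key} and \eqref{beta}.
\end{proof}

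No other choice of correction terms is possible.

\begin{corollary}
Let $\lambda$ be a linear functional on $\D^+$ such that
$X\mapsto Q(X)+\lambda(X)$, $c\mapsto d$ is a representation of $\hD^+$.
Then $Q+\lambda=\rho$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the scalar-valued map $Q+\lambda-\rho$ vanishes on
$[\D^+,\D^+]$. This subspace contains
$[L_0^{(0)},L_n^{(r)}]=-nL_n^{(r)}$. It also contains
$[L_1^{(r)},L_{-1}^{(0)}]=\psi(D)-\psi(D+1)$, where
$\psi(x)=-(x(1-x))^{r+1}$. The latter operator has order exactly $2r+1$,
so by induction on $r$ the subspace contains every $L_0^{(r)}$. Hence
$[\D^+,\D^+]=\D^+$.
\end{proof}

\begin{remark}
The proof does not use the rationality of the shifts $k/p$. Suppose that
$\nu$ is a diagonalizable isometry with eigenvalues $e^{2\pi iv}$,
$0\le v<1$, and give the corresponding eigenspaces modes indexed by
$v+\Z$. Propositions \ref{mean} and \ref{fock} and Theorem \ref{main} then
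hold with the same proofs, the numbers $v$ and their multiplicities taking
the place of $k/p$ and $d_k$.
\end{remark}

\end{document}
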